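# A short proof of wavenumber-explicit parametric holomorphy for the Helmholtz equation, and of its sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spence and Wunsch showed that the Helmholtz solution operator is holomorphic under coefficient perturbations smaller than half the reciprocal of its norm, and that this scale is sharp. We give short proofs of both halves. The holomorphy theorem follows, with its original constants, from one series acting on the solution space. Sharpness follows in a few lines from reciprocity, for every scatterer and every wavenumber. We also recover their specific sharpness examples, replacing the semiclassical analysis behind the trapping example by two estimates of one trace.

## 1. Known results and what is new

The main theorem of Spence and Wunsch [SW, Theorem 1.1] is Theorem 1 below. It generalises a result of Ganesh, Kuo and Sloan [GKS]. Its proof uses a Neumann series, as in Schwab [Sc]. A similar perturbation argument is used for shape perturbations in [HSS].

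In [SW], sharpness is shown along sequences of wavenumbers in two examples. One is one-dimensional and nontrapping. The other is trapping and rests on the "quasimodes to eigenvalues" theorem of Galkowski, Marchand and Spence [GMS]. That theorem is the deepest ingredient of [SW]. Its proof uses complex scaling, microlocal estimates up to the boundary, and the semiclassical maximum principle.

This paper contributes the following.

1. **One argument for both parts of the main theorem.** We sum the series on the solution space instead of the data space. The boundary conditions are then built into the operator being iterated.
2. **Sharpness without examples** (Theorem 2). We compute the exact distance to the nearest singular perturbation of the refractive index. No quasimodes, ray dynamics or high-frequency resolvent bounds are used.
3. **Short proofs of the two pole theorems of [SW]** (Theorem 3). In the trapping case the loss $k^\alpha$, $\alpha>3(d+1)/2$, improves to $k^d$. Lipschitz obstacles, Neumann conditions and discontinuous coefficients are allowed. The extension to smooth variable coefficients was expected in [SW, §5] and [SWZ, §1.4]. The one-dimensional result now holds for all large $k$.

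**Limits of the simplification.** The original proof of Theorem 1(i) is already a few lines long, and ours uses the same classical mechanism. Our complete proof of (ii) is not shorter than the printed one, because the latter (in the arXiv version) leaves two points open.

- It tests only against functions supported away from the boundary. With Neumann conditions, this drops a boundary term when the matrix perturbation reaches the obstacle.
- It bounds a sum of two perturbation terms by a maximum with constant exactly one. The Cauchy–Schwarz inequality gives a slightly larger constant.

Apart from one integration by parts, Lemmas 4 and 5 serve only to settle these points. I know of no shorter complete proof of Theorem 1. The substantial saving in length and machinery is in the sharpness half.

## 2. Setting and statements

Let $d\in\{2,3\}$. Let $\Omega_-\subset\mathbb R^d$ be a bounded Lipschitz open set, possibly empty, with connected exterior and with $\overline{\Omega_-}\subset B_R$. Put $\Omega=B_R\setminus\overline{\Omega_-}$ and $\Gamma=\partial B_R$.

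The matrix $A_0$ is real, symmetric, bounded, uniformly positive definite, and equal to $I$ near $\Gamma$. As in [SW], it is piecewise Lipschitz in the sense of [LRX, Proposition 2.13]. The function $n_0$ is real and bounded, with $n_0\ge n_*>0$. Outside $B_R$ we set $A_0=I$ and $n_0=1$.

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Omega)$, and put
$$\|u\|_m^2=\sum_{|\alpha|\le m}k^{-2|\alpha|}\|\partial^\alpha u\|^2 .$$
In the Neumann case let $H=H^1(\Omega)$. In the Dirichlet case let $H$ be the subspace with zero trace on $\partial\Omega_-$. We give $H$ the norm $\|\cdot\|_1$ and $X=H^2(\Omega)\cap H$ the norm $\|\cdot\|_2$. With $H^*$ the antidual of $H$, the inclusions $H\subset L^2\subset H^*$ are dense and compact.

Let $\Lambda$ be the outgoing Dirichlet-to-Neumann map on $\Gamma$ for $\Delta+k^2$. For a complex matrix function $B$, define $P,D_B:H\to H^*$ by
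$$\langle Pu,v\rangle=k^{-2}(A_0\nabla u,\nabla v)-(n_0u,v)-k^{-2}\langle\Lambda u,v\rangle_\Gamma,$$
$$\langle D_Bu,v\rangle=k^{-2}(B\nabla u,\nabla v).$$
The scattering problem with coefficients $A_0+B$ and $n_0+q$ corresponds to $P+D_B-q$. Put $G=P^{-1}$ and
$$M_0=\|G\|_{L^2\to L^2},\qquad M_1=\|G\|_{H^*\to H},\qquad M_2=\|G\|_{L^2\to X}.$$
Matrices carry the spectral norm. We fix $k_0>0$ and write $\lesssim$ for inequalities whose constants are uniform in $k\ge k_0$ and in the perturbation.

**Theorem 1** ([SW, Theorem 1.1]). *Let $B(y)$ and $q(y)$ be holomorphic $L^\infty$-valued functions on an open set $Y\subset\mathbb C^N$, and let $P(y)=P+D_{B(y)}-q(y)$.*

*(i) Let $k>0$, and suppose that on $Y$*
$$M_1\max\{\|B(y)\|_\infty,\|q(y)\|_\infty\}\le\tfrac12 .$$
*Then $P(y)^{-1}:H^*\to H$ exists, is holomorphic on $Y$, and has norm at most $2M_1$.*

*(ii) Let $\Omega_-$ be $C^{1,1}$ and $A_0\in W^{1,\infty}$. Let $B(y)$ be holomorphic with values in $W^{1,\infty}$ and vanish on $\Gamma$. There is $C>0$, independent of $k\ge k_0$ and of the perturbation, with the following property. If on $Y$*
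$$M_2\max\{C\|B(y)\|_{W^{1,\infty}},\|q(y)\|_\infty\}\le\tfrac12 ,$$
*then $P(y)^{-1}:L^2\to X$ exists, is holomorphic on $Y$, and has norm at most $2M_2$.*

The set $Y$ may depend on $k$; it is $Y_1(k)$ or $Y_2(k)$ in [SW]. Their remaining assumptions, on supports and on vanishing at $y=0$, are not needed.

**Theorem 2** (sharpness for every problem). *For every $k>0$,*
$$\min\{\|q\|_\infty:\ q\in L^\infty(\Omega;\mathbb C),\ P-q\text{ is not invertible}\}=1/M_0 .$$
*More precisely, there is $\psi$ with $|\psi|=1$ such that $y\mapsto(P-y\psi)^{-1}$ has a pole at $y=1/M_0$. Moreover, $M_0\le M_1\lesssim M_0$ for $k\ge k_0$.*

Thus, for each scatterer, Theorem 1(i) fails at every $k\ge k_0$ once $\frac12$ is replaced by a large enough constant. The function $\psi$ depends on $k$. The next theorem treats the fixed perturbations used in [SW].

**Theorem 3.** *(a) Let $\sigma>0$. If $k$ is sufficiently large and $M_0\ge k^{d+\sigma}$, then $y\mapsto(P-y)^{-1}$ has a pole with $|y|\le C_\sigma k^d/M_0$, where $C_\sigma$ is independent of $k$.*

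*(b) There are $c_1,c_2>0$ such that, for every sufficiently large $k$, the problem*
$$k^{-2}u''+\big(1-(\tfrac12+y)\mathbf 1_{[0,1]}\big)u=0\ \text{ on }(0,\infty),\qquad u(0)=0,\qquad u=e^{ikx}\ \text{ for }x\ge1$$
*has a solution for some $y\in\mathbb C$ with $c_1\le k|y|\le c_2$.*

### Classical facts

No result of [SW] or [GMS] is used. Besides textbook functional analysis and Sobolev space theory, we need three facts.

**(D)** The map $\Lambda:H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ is bounded. It is diagonal in a real basis of spherical harmonics, with eigenvalues continuous in $k$. For $g\ne0$, $\operatorname{Re}\langle\Lambda g,g\rangle\le0<\operatorname{Im}\langle\Lambda g,g\rangle$. See [MS, §3] and [CM].

**(U)** An $H^1_{\rm loc}$ solution of $\operatorname{div}(A_0\nabla u)+k^2n_0u=0$ in the exterior of $\Omega_-$ that vanishes outside $B_R$ is zero [LRX, Proposition 2.13].

**(E)** For Lipschitz $A_0$ and a $C^{1,1}$ boundary, interior and boundary $H^2$ regularity hold [Mc, Theorems 4.16 and 4.18]. In particular, suppose $w\in H^1(\Omega)$ satisfies $(A_0\nabla w,\nabla v)=(V,\nabla v)+(h,v)$ for all $v\in H^1(\Omega)$, with $V\in H^1(\Omega)^d$ and $h\in L^2$. Then, in unweighted norms,
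$$\|w\|_{H^2}\lesssim\|w\|_{H^1}+\|V\|_{H^1}+\|h\|.$$

These facts show that the numbers $M_j$ are finite. With $\lambda=1+\|n_0\|_\infty$, (D) gives
$$\operatorname{Re}\langle(P+\lambda)u,u\rangle\ge c_0\|u\|_1^2, \tag{1}$$
where $c_0>0$ is independent of $k$. So $P+D_B-q$ is Fredholm of index zero whenever $\|B\|_\infty<c_0$. If $Pu=0$, taking the imaginary part of $\langle Pu,u\rangle$ gives $u|_\Gamma=0$. Then (U), applied to the extension by zero, gives $u=0$. Hence $G$ exists. In the setting of (ii), regularity applied to the outgoing extension of $Gf$ gives $M_2<\infty$.

Fix a ball $U\subset\Omega$ on which $A_0=I$. Applying $\|\varphi\|\le M_0\|P\varphi\|$ to a fixed nonzero $\varphi\in C_c^\infty(U)$ gives the first inequality in
$$1\lesssim M_0\le\min\{M_1,M_2\}. \tag{2}$$
The second is immediate from the definitions.

## 3. Proof of Theorem 1

Put $T(y)=G\,(q(y)-D_{B(y)})$, so that $P(y)=P\,(I-T(y))$. Both parts come from the formula
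$$P(y)^{-1}=\sum_{j\ge0}T(y)^jG. \tag{3}$$
The estimates below show that $T$, acting on $H$ or on $X$, is a bounded linear function of $(B,q)$. It is therefore holomorphic in $y$. If $\sup_Y\|T(y)\|<1$, the series converges uniformly and its sum is holomorphic.

**Part (i).** By Cauchy–Schwarz, $\|q-D_B\|_{H\to H^*}\le\max\{\|B\|_\infty,\|q\|_\infty\}$. So $\|T\|_{H\to H}\le\frac12$, and (3) has norm at most $2M_1$. ∎

**Part (ii).** Lemmas 4 and 5 below give $C_1>0$ and $\theta\in(0,1)$, independent of $k\ge k_0$, such that
$$\|GD_B\|_{X\to X}\le C_1M_2\|B\|_{W^{1,\infty}},\qquad M_0\le\theta M_2 .$$
Let $\delta=(1-\theta)/4$. Using (2), choose $C$ so large that the hypothesis forces $\|GD_B\|_{X\to X}\le\delta$ and $\|B\|_\infty<c_0$.

Then $\|T\|_{X\to X}\le\frac12+\delta\le\frac34$, so the series in (3) is a holomorphic right inverse $L^2\to X$. The index-zero operator $P(y):H\to H^*$ has closed range containing the dense subspace $L^2$. Hence it is invertible.

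For $f\in L^2$, the solution $u=P(y)^{-1}f$ satisfies $u=G(f+qu)-GD_Bu$. Taking norms in $X$ and in $L^2$ gives
$$\|u\|_2\le M_2\|f\|+\tfrac12\|u\|+\delta\|u\|_2,$$
$$\|u\|\le\theta M_2\|f\|+\tfrac12\|u\|+\delta\|u\|_2 .$$
Adding, we get $(1-2\delta)\|u\|_2\le(1+\theta)M_2\|f\|$. Since $1-2\delta=(1+\theta)/2$, this says $\|u\|_2\le2M_2\|f\|$. ∎

Both lemmas assume the setting of part (ii).

**Lemma 4.** *If $B\in W^{1,\infty}$ vanishes on $\Gamma$ and $u\in X$, then $GD_Bu\in X$ and $\|GD_Bu\|_2\lesssim M_2\|B\|_{W^{1,\infty}}\|u\|_2$.*

*Proof.* Normalise so that $\|B\|_{W^{1,\infty}}\|u\|_2=1$. Then $V=B\nabla u$ satisfies $\|V\|\lesssim k$ and $\|V\|_{H^1}\lesssim k^2$. In the Dirichlet case $D_Bu=-k^{-2}\operatorname{div}V$ has $L^2$ norm $\lesssim1$, and we are done.

In the Neumann case, use the Riesz representation theorem to define $w\in H^1(\Omega)$ by
$$(A_0\nabla w,\nabla v)+k^2(w,v)=(V,\nabla v)\qquad\text{for all }v\in H^1(\Omega).$$
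Taking $v=w$ gives $\|w\|_1\lesssim1$. Then (E), with $h=-k^2w$, gives $\|w\|_2\lesssim1$.

Fix a smooth $\chi$ equal to $1$ near $\partial\Omega_-$ and to $0$ near $\Gamma$. The field $W=V-A_0\nabla(\chi w)$ has zero normal trace on all of $\partial\Omega$. Hence, in $H^*$,
$$D_Bu-P(\chi w)=-k^{-2}\operatorname{div}W+n_0\chi w=:g,\qquad\|g\|\lesssim1 .$$
So $GD_Bu=\chi w+Gg$ has $X$ norm $\lesssim1+M_2\lesssim M_2$. ∎

The next lemma is needed only for the exact constant $2$. Without it, taking $\delta$ small proves (ii) with any constant greater than $2$.

**Lemma 5.** *There is $\theta\in(0,1)$ such that $M_0\le\theta M_2$ for all $k\ge k_0$.*

*Proof.* Let $\|f\|=1/M_2$ and $u=Gf$. Put $[u]^2=\|u\|_2^2-\|u\|^2$, so that $\|u\|^2+[u]^2\le1$. It suffices to find a uniform $C_2\ge1$ with
$$\|u\|\le\tfrac12+C_2[u]. \tag{4}$$
Indeed, then either $\|u\|\le\frac34$, or $[u]\ge(4C_2)^{-1}$ and so $\|u\|^2\le1-(4C_2)^{-2}$.

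*Large $k$.* Choose $s>0$ with $s^2$ in the essential range of $n_0|_U$. By density, there is $\varphi\in C_c^\infty(U)$ with $\|\varphi\|=1$ and $\|(s^2-n_0)\varphi\|<n_*/2$. Since
$$P(e^{iksx_1}\varphi)=e^{iksx_1}(s^2-n_0)\varphi+O_{L^2}(k^{-1}),$$
there is $k_1$ such that $M_2\ge M_0\ge2/n_*$ for $k\ge k_1$. For these $k$, the equation $n_0u=-f-k^{-2}\operatorname{div}(A_0\nabla u)$ gives (4).

*The range $k_0\le k\le k_1$.* Integrating the boundary condition $\partial_ru=\Lambda u$ gives $\int_\Gamma\partial_ru=\mu(k)\int_\Gamma u$, where $\mu(k)$ is the eigenvalue of $\Lambda$ on constants. By (D), $|\mu|$ is bounded below on $[k_0,k_1]$. Since $\Omega$ is connected, the Poincaré and trace inequalities give
$$\|u\|\lesssim\|\nabla u\|+\Big|\int_\Gamma u\Big|\lesssim\|\nabla u\|_{H^1}\lesssim[u].$$
This implies (4). ∎

## 4. Proof of Theorem 2

We first note that kernels produce poles. For $\psi\in L^\infty$, the family $(P-y\psi)^{-1}$ is meromorphic by the analytic Fredholm theorem. If $(P-y_0\psi)u=0$ with $u\neq0$, then
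$$(P-y\psi)^{-1}\psi u=\frac{u}{y_0-y}. \tag{5}$$
So $y_0$ is a pole, also when the family is viewed on $L^2$.

If $Pu=qu$ with $u\ne0$, then $\|u\|\le M_0\|q\|_\infty\|u\|$. Thus $\|q\|_\infty\ge1/M_0$ whenever $P-q$ is not invertible.

For the converse, (D) and the symmetry of $A_0$ give the reciprocity relation $\langle Pu,\bar v\rangle=\langle Pv,\bar u\rangle$. Hence $G^*f=\overline{G\bar f}$ on $L^2$, and the antilinear map $Jf=G\bar f$ satisfies $J^2=GG^*$.

Since $G$ is compact, there is $v\ne0$ with $J^2v=M_0^2v$. Put $u=Jv+M_0v$, or $u=iv$ if that sum is zero. In both cases $u\neq0$ and $Ju=M_0u$, that is,
$$Pu=\bar u/M_0 . \tag{6}$$
Let $\psi=\bar u/u$, with $\psi=1$ where $u=0$. Then $|\psi|=1$ and $(P-\psi/M_0)u=0$, as required.

Finally, $L=(P+\lambda)^{-1}:H^*\to H$ is uniformly bounded by (1), and $G=L+\lambda L^2+\lambda^2LGL$. With (2), this gives $M_1\lesssim1+M_0\lesssim M_0$. ∎

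Equation (6) is the antilinear eigenvalue problem of Autonne and Takagi; see [GPP] for its use in computing resolvent norms. I recall a matrix analogue of the choice of $\psi$ from control theory, in work of Yamamoto and Kimura on structured singular values of reciprocal matrices.

## 5. Proof of Theorem 3

### Part (a)

If a matrix has nonnegative imaginary part, then one diagonal entry with large imaginary part forces a large trace, and hence a large eigenvalue. We apply this principle to a resolvent whose effective dimension is about $k^d$. Taking traces of dissipative operators is classical [GK, Chapter V], and a related bound for matrices is due to Davies and Simon [DS].

Write $s_j$ for singular values and $\|\cdot\|_{\rm tr}$ for the trace norm. We use three standard facts [GK, Chapters II–III]:

- $s_{i+j-1}(AB)\le s_i(A)s_j(B)$;
- $\sum_i|(Af_i,f_i)|\le\|A\|_{\rm tr}$ for every orthonormal system $(f_i)$;
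- Lidskii's theorem: the trace of a trace-class operator is the sum of its eigenvalues, counted with algebraic multiplicity.

Constants in this proof may depend on $\sigma$, and $k\ge1$.

**Step 1: a resolvent with positive imaginary part.** Let $\varepsilon=1/M_0\le k^{-d-\sigma}$. By (D),
$$\operatorname{Im}\langle(P-i\varepsilon)v,v\rangle\le-\varepsilon\|v\|^2.$$
So $K=(P-i\varepsilon)^{-1}$ exists, is compact on $L^2$, and satisfies
$$\|K\|\le1/\varepsilon,\qquad\operatorname{Im}(Kf,f)\ge\varepsilon\|Kf\|^2\ge0 . \tag{7}$$
The function $u$ in (6) has $\|(P-i\varepsilon)u\|\le2\varepsilon\|u\|$. Let $e_0$ be the unit vector in the direction of $(P-i\varepsilon)u$. Then $\|Ke_0\|\ge1/(2\varepsilon)$, so
$$\operatorname{Im}(Ke_0,e_0)\ge1/(4\varepsilon). \tag{8}$$

**Step 2: making it trace class.** Let $Q=\lambda(P-i\varepsilon+\lambda)^{-1}$. By (1), $\|Qf\|\lesssim\|f\|$ and $\|Qf\|_{H^1}\lesssim k\|f\|$. The embedding $H^1(\Omega)\to L^2$ has singular values $O(j^{-1/d})$, as one sees by extending to a torus and truncating Fourier series. Hence, for fixed $m$,
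$$s_j(Q^m)\lesssim\min\{1,kj^{-1/d}\}^m .$$
Put $p=\lceil k^{d+\sigma/2}\rceil$, and fix an integer $m>d+2d^2/\sigma$. Then, as $k\to\infty$,
$$\|Q^m\|_{\rm tr}\lesssim k^d,\qquad\sum_{j>p}s_j(Q^m)\lesssim k^mp^{1-m/d}=o(1),\qquad\varepsilon p=o(1). \tag{9}$$
Let $S=KQ^m$, which is trace class. The operators $K$ and $Q$ commute, and $K-KQ=Q/\lambda$. Telescoping gives
$$\|K-S\|=\lambda^{-1}\|Q+\dots+Q^m\|\lesssim1 . \tag{10}$$

**Step 3: the trace is large.** Let $\Pi$ be the orthogonal projection onto the span of $e_0$ and the first $p$ right singular vectors of $Q^m$. Compute $\operatorname{tr}(S\Pi)$ in an orthonormal basis of this span that contains $e_0$. By (7), (8) and (10),
$$\operatorname{Im}\operatorname{tr}(S\Pi)\ge\frac1{4\varepsilon}-O(p).$$
On the orthogonal complement,
$$|\operatorname{tr}(S(I-\Pi))|\le\|K\|\sum_{j>p}s_j(Q^m).$$
By (7) and (9), it follows that $|\operatorname{tr}S|\ge1/(8\varepsilon)$ for large $k$.

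**Step 4: so an eigenvalue is large.** Let $\rho$ be the spectral radius of $K$. Take any finite sum of generalised eigenspaces of $S$ for nonzero eigenvalues. It is finite-dimensional and invariant under the commuting operators $K$ and $Q^m$. Both are therefore triangular in one orthonormal basis $(f_i)$ of it.

The eigenvalues of $S$ on this space are $t_i(Q^mf_i,f_i)$, where each $t_i$ is an eigenvalue of $K$. Their moduli sum to at most $\rho\|Q^m\|_{\rm tr}$. Lidskii's theorem now gives
$$\frac1{8\varepsilon}\le|\operatorname{tr}S|\le\rho\|Q^m\|_{\rm tr}\lesssim\rho k^d .$$
Since $K$ is compact, it has an eigenvalue $t$ with $|t|=\rho$. Then $P-y$ has a nontrivial kernel at $y=i\varepsilon+1/t$, and $|y|\lesssim k^d\varepsilon$. By (5), this point is a pole. ∎

**Recovering the trapping result of [SW].** A quasimode of quality $\epsilon(k)$ in the sense of [SW, Definition 1.10] has $\|u\|=1$ and $\|Pu\|\le\epsilon(k)$. Thus $M_0\ge1/\epsilon(k)$. Their hypothesis is $\epsilon(k)=o(k^{-1-\alpha})$ with $\alpha>3(d+1)/2$. Under it, part (a) applies with $\sigma=1$, and for large $k$ gives a pole with
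$$|y|\le C_\sigma k^d\epsilon(k)\le k^\alpha\epsilon(k).$$
This is [SW, Theorem 1.11]. In particular, exponentially accurate quasimodes give poles exponentially close to zero. We do not reprove the multiplicity statement of [GMS], which [SW] does not use.

### Part (b)

Write $y=\frac12-s^2$ with $s\neq0$. A multiple of $\sin(ksx)$ matches $e^{ikx}$ in value and derivative at $x=1$ exactly when $s\cos ks=i\sin ks$, that is, when
$$e^{2iks}=\frac{1+s}{1-s}.$$
On the closed disc $|s-2^{-1/2}|\le\frac1{10}$, the function $\ell(s)=\log\frac{1+s}{1-s}$ and its derivative are bounded, and $\operatorname{Re}\ell\ge c>0$. Choose an integer $j$ with $|\pi j/k-2^{-1/2}|\le\pi/k$. For large $k$, the map
$$s\mapsto\frac{\pi j}{k}-\frac{i\,\ell(s)}{2k}$$
is a contraction of this disc into itself. Its fixed point solves the matching equation and satisfies
$$k^{-1}\lesssim|\operatorname{Im}s|\le|s-2^{-1/2}|\lesssim k^{-1}.$$
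Hence $|y|=|2^{-1/2}-s|\,|2^{-1/2}+s|$ is comparable to $k^{-1}$. ∎

This contains [SW, Theorem 1.4]. Identity (5) holds equally in one dimension. It shows that the solution operator cannot be continued holomorphically through this $y$, which is [SW, Corollary 1.5].
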